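\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Large time behavior of the Vlasov-Navier-Stokes system\\ on the torus in the energy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
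\maketitle

\begin{abstract}
We prove that every finite energy weak solution of the Vlasov-Navier-Stokes system on $\T^3\times\R^3$ converges exponentially fast to a monokinetic state, under one explicit condition expressing that the spray is dilute. The initial fluid velocity can be any divergence-free field of $L^2$, and no extra moment or pointwise decay is asked of the particles. We also treat sprays of arbitrary mass near equilibrium, and we find the optimal rate of convergence. The main argument is a density estimate that requires no Lipschitz bound on the fluid velocity. It uses only the energy inequality and the conservation of momentum, and an example shows that these two laws cannot give relaxation for all data.
\end{abstract}

\tableofcontents

\section{Introduction}

On $\T^3\times\R^3$, with $\T^3=\R^3/\Z^3$, we study the Vlasov-Navier-Stokes system
\begin{align}
\partial_t f+v\cdot\nabla_x f+\dv_v[(u-v)f]&=0,\label{vlasov}\\
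\partial_t u+(u\cdot\nabla)u-\Delta u+\nabla P&=F,\qquad \dv u=0,\label{ns}
\end{align}
where
\[
F:=j_f-\rho_fu,\qquad \rho_f:=\int_{\R^3}f\dd v,\qquad j_f:=\int_{\R^3}vf\dd v.
\]
It models a spray with distribution function $f$ that exchanges momentum with a viscous fluid of velocity $u$. Global weak solutions exist for all bounded $f_0$ and all data of finite mass and energy \cite{BDGM}. One expects the particles and the fluid to reach a common constant velocity as $t\to\infty$.

Choi and Kwon \cite{CK} proved this under an a priori bound on $\rho_f$, for which the space $L^\infty(\R_+;L^{3/2})$ suffices. Han-Kwan, Moussa and Moyano \cite[Theorem 2.1]{HMM} obtained the first result with hypotheses on the data only. They assume that
\begin{equation}\label{decay}
N_q(f_0):=\|(1+|v|^q)f_0\|_\infty<\infty\ \text{ for some }q>4,\qquad \int|v|^\alpha f_0<\infty\ \text{ for some }\alpha>3,
\end{equation}
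that $u_0$ is small in $\dot H^{1/2}$, and that the modulated energy (defined below) is small in terms of all these quantities. Their proof bounds $\rho_f$ through the smallness of $\nabla u$ in $L^1_tL^\infty_x$.

Later works use this Lipschitz bound too. They concern the whole space \cite{HK,Da}, inhomogeneous fluids on $\R^3$ with small energy or large viscosity \cite{LSZ}, and inhomogeneous fluids on $\T^3$ with $u_0$ close to a constant in $B^1_{4,2}$ \cite{SY}. The stability of constant monokinetic profiles on $\T^3$ in Sobolev spaces is proved in \cite{BEH} by a multiphasic approach. Large velocities have been handled on $\T^2$ by Danchin and Shou \cite{DS}. They obtain algebraic decay for large data, and exponential decay when $N_q(f_0)<\infty$ and $\|f_0\|_\infty$ is small. The first step of their argument is Trudinger's inequality, which is specific to dimension two.

To our knowledge, relaxation on $\T^3$ has not been proved under hypotheses allowing a fluid velocity that is large or merely in $L^2$, or a distribution function with only the natural bounds. This paper covers both situations at once.

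\subsection{Weak solutions and energy solutions}

We write $\|\cdot\|_p$ for Lebesgue norms and $\langle\cdot\rangle$ for averages on $\T^3$. The energy and the dissipation are
\[
E:=\frac12\int|u|^2\dd x+\frac12\int f|v|^2\dd x\dd v,\qquad D:=\int|\nabla u|^2\dd x+\int f|u-v|^2\dd x\dd v.
\]

\begin{defi}
The data $(u_0,f_0)$ are \emph{admissible} if $u_0\in L^2(\T^3)$ is divergence-free, $0\le f_0\in L^1\cap L^\infty$, $|v|^2f_0\in L^1$ and $M:=\int f_0>0$. Consider a divergence-free $u\in L^\infty_\loc(\R_+;L^2)\cap L^2_\loc(\R_+;H^1)$ and a renormalized solution $f\in L^\infty_\loc(\R_+;L^1\cap L^\infty)$ of \eqref{vlasov} with datum $f_0$, such that
\begin{equation}\label{energy}
E(t)+\int_s^tD\le E(s)\quad\text{for almost all }t\ge s\ge0,\text{ and also for }s=0.
\end{equation}
The pair $(u,f)$ is a \emph{weak solution} if $u$ solves \eqref{ns} in the sense of distributions with datum $u_0$. It is an \emph{energy solution} if $\langle u+j_f\rangle(t)=\langle u_0+j_{f_0}\rangle$ for almost all $t$.
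\end{defi}

Weak solutions conserve momentum \cite[Lemma 3.1]{HMM}, so they are energy solutions. An energy solution need not solve \eqref{ns}. All data below are admissible.

\subsection{The modulated energy}

Set
\[
U:=\frac{\langle u_0+j_{f_0}\rangle}{1+M},\qquad \EE:=\frac12\int|u-U|^2\dd x+\frac12\int f|v-U|^2\dd x\dd v,\qquad \EE_0:=\EE(0).
\]
This is the functional of \cite{CK}. The conservation laws show that $E-\EE$ is constant, and that $U$ minimizes $a\mapsto\int|u-a|^2+\int f|v-a|^2$. We change $\EE$ on a null set of positive times so that it is right-continuous on $(0,\infty)$. Then
\begin{equation}\label{mod}
\EE(t)+\int_s^tD\le\EE(s)\qquad\text{for all }0\le s\le t.
\end{equation}
Statements about $u(t)$ are meant for almost all $t$.

Unlike \cite{HMM}, we do not normalize the mass. The classical inequality $M\le\|\rho_{f_0}\|_{5/3}\lesssim\|f_0\|_\infty^{2/5}\EE_0^{3/5}$ shows that making $\EE_0$ small at fixed $N_q(f_0)$ also makes $M$ small. We therefore distinguish dilute sprays from nearly monokinetic sprays of a given mass.

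\subsection{Heuristics}

Along the flow $\|f(t)\|_3=e^{2t}\|f_0\|_3$, so interpolation in velocity gives
\[
\|\rho_f(t)\|_{3/2}^2\lesssim\|f_0\|_3\,e^{2t}\EE(t).
\]
Conversely, if $\|\rho_f\|_{3/2}\le\eps$, then $\EE$ decays like $e^{-2(1-O(\eps))t}$. These two bounds miss each other by a factor $e^{O(\eps)t}$. The loss is harmless for a time of order $1/\eps$, and after that time the energy is tiny.

We then sort the particles according to the last time at which they meet a significant velocity gradient. After that time they cannot concentrate much further. Those for which this time is close to $n$ have a very small mass, and they contribute about $e^{6n/5}\EE(n)^{2/3}$ to $\|\rho_f\|_{3/2}$. This is summable as soon as $\EE\lesssim e^{-2\lambda t}$ with $\lambda>9/10$.

\section{Main results}

Our conditions involve the two numbers
\[
\kappa:=\big(\|f_0\|_3\,\EE_0\big)^{1/2},\qquad K:=\|f_0\|_\infty^{3/5}\,\EE_0.
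\]
We denote by $W_1$ the Wasserstein distance between measures of equal mass.

\begin{thm}[Dilute sprays]\label{main}
There are universal constants $c,C>0$ such that, if
\begin{equation}\label{cond}
\kappa\log(2+K)\le c,
\end{equation}
then $\lambda:=1-C\kappa\ge19/20$ and every energy solution, hence every weak solution, satisfies
\[
\EE(t)\le\EE_0e^{-2\lambda t},\qquad\|\rho_f(t)\|_{3/2}\le C\kappa\qquad(t\ge0).
\]
Moreover, there is a profile $\rho^\infty\in L^{3/2}(\T^3)$ such that
\begin{equation}\label{conv}
\|u(t)-U\|_2+M^{-1/2}\,W_1\big(f(t),\rho^\infty(x-tU)\otimes\delta_U\big)\le5\sqrt{\EE_0}\,e^{-\lambda t}.
\end{equation}
\end{thm}

\begin{rem}
The energy need not be small. For \emph{any} admissible $(u_0,f_0)$, the data $(u_0,\eps f_0)$ satisfy \eqref{cond} when $\eps$ is small. With a viscosity $\nu\ge1$ the condition becomes $\kappa\log(2+K)\le c\nu$, so all admissible data relax when the viscosity is large enough (Remark \ref{visc}).
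\end{rem}

\begin{rem}
Since $\|f_0\|_3+\|f_0\|_\infty\lesssim N_q(f_0)$ for $q>4$, condition \eqref{cond} holds as soon as $(1+N_q(f_0))\EE_0$ is below a universal constant. Together with Theorem \ref{integ}(ii), which gives $\rho^\infty\in L^\infty$, this recovers \cite[Theorem 2.1]{HMM} with a linear function in the smallness condition and with no $H^{1/2}$ hypothesis.
\end{rem}

Condition \eqref{cond} forces the mass to be small, because $M\le\|\rho_{f_0}\|_{3/2}\lesssim\kappa$. The next result has no such restriction.

\begin{thm}[Nearly monokinetic sprays]\label{near}\leavevmode
\begin{itemize}
\item[(i)] There is a universal $c>0$ with the following property. Let $f_0=f^\flat+f^\sharp$ with $f^\flat,f^\sharp\ge0$ and
\[
\int_{\R^3}\|f^\flat(\cdot,v)\|_\infty\dd v\le4,\qquad \|f^\sharp\|_3\,\EE_0+K\le c.
\]
Then every energy solution satisfies $\EE(t)\le\EE_0e^{-2\lambda t}$ with $\lambda=19/21$.
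\item[(ii)] Given $A\ge1$ and $q>4$, there are $\sigma_0,\lambda,C>0$ with the following property. Assume \eqref{decay} and, for some $0<\sigma\le\sigma_0$,
\begin{equation}\label{profile}
f_0(x,v)\le A\sigma^{-3}\big(1+|v-U|/\sigma\big)^{-q},
\end{equation}
as well as $\EE_0\le A\sigma^2$. Then every weak solution satisfies $\EE(t)\le\EE_0e^{-2\lambda t}$ and $\|\rho_f(t)\|_\infty\le C$.
\end{itemize}
\end{thm}

For example, (i) applies to $f_0=\sigma^{-3}h(x,v/\sigma)$ and $\|u_0\|_2\le\sigma$ for small $\sigma$, whenever $h\ge0$ is bounded, has finite energy and satisfies $\int\|h(\cdot,v)\|_\infty\dd v\le4$. This includes sprays of unit mass. Part (ii) allows any mass. In both parts $u_0$ is only in $L^2$.

\begin{thm}[Bounds on the density]\label{integ}
Let $(u,f)$ be an energy solution with $\EE(t)=O(e^{-2\lambda t})$ for some $\lambda\in(9/10,1)$.
\begin{itemize}
\item[(i)] The density $\rho_f$ belongs to $L^\infty(\R_+;L^p)$ for $3/2\le p<5\lambda/3$.
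\item[(ii)] If $(u,f)$ is a weak solution and \eqref{decay} holds, then $\rho_f\in L^\infty(\R_+\times\T^3)$, and $\nabla u\in L^1(T,\infty;L^\infty)$ for some $T$.
\end{itemize}
\end{thm}

The rate of convergence is governed by the limit profile. For $0\le\rho\in L^{3/2}$, $\rho\ne0$, let $\Lambda(\rho)$ be the largest $\lambda\in[0,1)$ such that
\begin{equation}\label{Lambda}
\lambda\min_{a\in\R^3}\int_{\T^3}\Big(1+\frac{\rho}{1-\lambda}\Big)|\phi-a|^2\dd x\le\|\nabla\phi\|_2^2\qquad\text{for all divergence-free }\phi\in H^1.
\end{equation}
It exists, since the left-hand side is continuous and nondecreasing in $\lambda$, and tends to infinity as $\lambda\to1$ when $\phi=\sin(2\pi x_2)e_1$.

\begin{thm}[Optimal rate]\label{rate}
Let $(u,f)$ be an energy solution with $\rho_f\in L^\infty(\R_+;L^p)$ for some $p\in(3/2,\infty]$. Then there is $\rho^\infty\in L^p$ such that
\[
\EE(t)^{1/2}+W_1\big(f(t),\rho^\infty(x-tU)\otimes\delta_U\big)=O\big(e^{-\Lambda(\rho^\infty)t}\big).
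\]
For every $M>0$ there is a smooth solution of \eqref{vlasov}--\eqref{ns} with $\rho_f\equiv M$ and $\liminf_{t\to\infty}e^{2\Lambda(M)t}\EE(t)>0$. As $M\to0$, both $\kappa$ and $1-\Lambda(M)$ are comparable to $M$ for these solutions, and \eqref{cond} holds.
\end{thm}

By Theorem \ref{integ}(i), this applies to all the solutions of Theorems \ref{main} and \ref{near}. The last assertion shows that the rate $1-C\kappa$ in Theorem \ref{main} is optimal up to the value of $C$.

One would like to remove \eqref{cond} altogether. We do not achieve this, and relaxation for arbitrary data remains open. We do prove that it is false for energy solutions.

\begin{thm}[Failure of relaxation for energy solutions]\label{counter}
There are universal $C,\gamma>0$ such that, for every $M\in(0,1]$, there is a smooth energy solution of mass $M$, with $f_0$ compactly supported, satisfying
\[
\kappa+K\le C,\qquad M^3/2\le\EE(t)\le CM^3\quad\text{for all }t\ge0.
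\]
It solves \eqref{ns} with an additional force $R$ such that $\langle R\rangle=0$, $\int R\cdot u\dd x\le0$ and $\|R(t)\|_1\le Ce^{-\gamma t}$.
\end{thm}

\begin{rem}
This is not a counterexample for the unforced system. It shows that, for energy solutions, Theorem \ref{main} fails if $c$ is replaced by a large constant, even when the mass and the energy are arbitrarily small. A proof for all data would thus have to use more of \eqref{ns} than the energy and momentum balances. We do not know whether the logarithm in \eqref{cond} can be dropped.
\end{rem}

\subsection{Outline of the proof and organisation of the paper}

Section \ref{sec:cons} shows that $D\ge2\Lambda(\rho_f)\EE$, a sharp form of the coercivity estimate of \cite{CK}.

The core of the paper is Section \ref{sec:change}. We use the straightening change of variables of \cite{HMM}, which goes back to Bardos and Degond \cite{BD}, but only on trajectories along which the maximal function of $\nabla u$ has a small integral. Obtaining Lipschitz estimates in this way is an idea of Crippa and De Lellis \cite{CDL}. Maximal functions were applied to uniqueness for the present system in \cite{HMMM}. The new point is that the other trajectories can be summed according to their last bad time.

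Theorems \ref{main}, \ref{near}(i) and \ref{integ}(i) follow in Section \ref{sec:decay}, and Theorem \ref{rate} in Section \ref{sec:rate}. The Navier-Stokes equations are used in Section \ref{sec:reg} to prove Theorems \ref{near}(ii) and \ref{integ}(ii). Section \ref{sec:counter} contains the proof of Theorem \ref{counter}. The Appendix states the standard results that we need.

By Galilean invariance, \emph{we assume from now on that $U=0$}. Constants in $\lesssim$ are universal unless otherwise stated.

\section{Trajectories, dissipation and consequences}\label{sec:cons}

Let $(u,f)$ be an energy solution. By Appendix \ref{app:flow}, there is a flow $Z_t(z)=(X(t,z),V(t,z))$, defined for almost every $z=(x,v)$, with $Z_0(z)=z$ and
\[
\dot X=V,\qquad\dot V=u(t,X)-V,\qquad f(t,Z_t(z))=e^{3t}f_0(z).
\]
Up to null sets, $Z_t$ is a bijection that multiplies Lebesgue measure by $e^{-3t}$. Put $\dd\mu:=f_0\dd z$, so that $f(t)$ is the image of $\mu$ by $Z_t$. We have
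\begin{equation}\label{lag}
\int|\dot V(t)|^2\dd\mu\le D(t)\ \text{ for almost all }t,\qquad\int|V(t)|^2\dd\mu\le2\EE(t)\ \text{ for all }t.
\end{equation}
The second bound holds at every time because the first makes $V$ continuous with values in $L^2(\mu)$.

Let $S$ be a constant such that $\|\phi-\langle\phi\rangle\|_6^2\le S\|\nabla\phi\|_2^2$ on $\T^3$.

\begin{lem}\label{coer}
For almost all $t$, $D(t)\ge2\Lambda(\rho_f(t))\EE(t)$. If $\rho=\rho^\flat+\rho^\sharp$ and $\lambda\in(0,1)$ satisfy
\begin{equation}\label{suff}
\frac{\lambda}{4\pi^2}+\frac{\lambda}{1-\lambda}\Big(\frac{\|\rho^\flat\|_\infty}{4\pi^2}+S\|\rho^\sharp\|_{3/2}\Big)\le1,
\end{equation}
then $\Lambda(\rho)\ge\lambda$. In particular,
\begin{equation}\label{lower}
\Lambda(\rho)\ge(1+2S\|\rho\|_{3/2})^{-1}\ge1-2S\|\rho\|_{3/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda=\Lambda(\rho_f(t))$, and let $a$ be the minimizer in \eqref{Lambda} for $\phi=u(t)$. By convexity, $\lambda|v-a|^2\le|v-u|^2+\frac{\lambda}{1-\lambda}|u-a|^2$. Hence
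\[
2\lambda\EE\le\lambda\int|u-a|^2+\lambda\int f|v-a|^2\le\int f|v-u|^2+\lambda\int\Big(1+\frac{\rho_f}{1-\lambda}\Big)|u-a|^2\le D.
\]
To see that \eqref{suff} implies \eqref{Lambda}, take $a=\langle\phi\rangle$ and use the Poincar\'e, H\"older and Sobolev inequalities. The choice $\rho^\flat=0$ gives \eqref{lower}.
\end{proof}

We shall use this lemma through the following consequence of \eqref{mod}. If $\ell$ is bounded and measurable and $\Lambda(\rho_f(s))\ge\ell(s)$ on $[0,t]$, then $\EE'\le-2\ell\EE$ in the sense of measures, so
\begin{equation}\label{gron}
\EE(t)\le\EE_0\exp\Big(-2\int_0^t\ell\Big).
\end{equation}

The next lemma is a Lagrangian version of an argument of Jabin \cite{Ja}, also used in \cite{HMM}.

\begin{lem}\label{limit}
If $\EE^{1/2}\in L^1(\R_+)$, there is a measure $\rho^\infty$ such that $W_1(f(t),\rho^\infty\otimes\delta_0)$ and $W_1(\rho_f(t),\rho^\infty)$ are at most
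\[
\sqrt{2M}\Big(\EE(t)^{1/2}+\int_t^\infty\EE^{1/2}\Big).
\]
Moreover $\|\rho^\infty\|_p\le\sup_t\|\rho_f(t)\|_p$ for $1<p\le\infty$.
\end{lem}

\begin{proof}
By \eqref{lag}, $\int|V(t)|\dd\mu\le(2M\EE(t))^{1/2}$. Thus $X(t)$ has a limit $X_\infty$ almost everywhere for $\mu$, and $\dist(X(t),X_\infty)\le\int_t^\infty|V|$. Let $\rho^\infty$ be the image of $\mu$ by $X_\infty$, and couple $Z_t$ with $(X_\infty,0)$. The last assertion follows by weak lower semicontinuity.
\end{proof}

\section{Change of variables along good trajectories and bounds on the density}\label{sec:change}

This section applies to every energy solution, with no smallness assumption. By Appendix \ref{app:max}, there is a measurable $g\ge0$ such that, for almost all $t$ and all $x,y$,
\begin{equation}\label{haj}
|u(t,x)-u(t,y)|\le\big(g(t,x)+g(t,y)\big)\dist(x,y),\qquad\|g(t)\|_2^2\lesssim D(t).
\end{equation}
Fix $\delta:=10^{-3}$. We say that $z$ is \emph{good on $[T,t]$} if $\int_T^tg(s,X(s,z))\dd s\le\delta$. In particular every $z$ is good when $T=t$. For a function $h\ge0$ of $z$, the image of $h\dd z$ by $X(t)$ has density
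\[
\rho[h](t,x):=e^{3t}\int_{\R^3}h\big(Z_t^{-1}(x,v)\big)\dd v,
\]
and $\rho[f_0]=\rho_f$.

\subsection{Good trajectories}

\begin{lem}\label{good}
Let $0\le T\le t$, and let $h\ge0$ vanish at every $z$ that is not good on $[T,t]$. If $h\le f_0$, then
\begin{align}
\|\rho[h](t)\|_{3/2}&\lesssim\big(\|h\|_3\,e^{2T}\EE(T)\big)^{1/2},\label{g1}\\
\|\rho[h](t)\|_{5/3}&\lesssim\|h\|_\infty^{2/5}\big(e^{2T}\EE(T)\big)^{3/5}.\label{g2}
\end{align}
If instead $h(z)\le\psi(e^TV(T,z))$ for a Borel function $\psi\ge0$, then
\begin{equation}\label{g3}
\|\rho[h](t)\|_\infty\le(1-2\delta)^{-3}\int_{\R^3}\psi.
\end{equation}
\end{lem}

\begin{proof}
Take two good points $z,z'$ with $X(t,z)=X(t,z')$. Set $\xi(s):=e^s(V(s,z)-V(s,z'))$ and $m:=\max_{[T,t]}|\xi|$. Integrating backward from time $t$,
\[
\dist(X(s,z),X(s,z'))\le\int_s^tme^{-\tau}\dd\tau\le me^{-s}.
\]
Since $\dot\xi=e^s\big(u(s,X(s,z))-u(s,X(s,z'))\big)$, inequality \eqref{haj} gives
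\[
|\dot\xi(s)|\le m\big(g(s,X(s,z))+g(s,X(s,z'))\big).
\]
The total variation of $\xi$ on $[T,t]$ is therefore at most $2\delta m$, and
\begin{equation}\label{bilip}
|\xi(T)|\ge(1-2\delta)m\ge(1-2\delta)|\xi(t)|.
\end{equation}

Fix $x$. Let $G_x$ be the set of $v$ for which $Z_t^{-1}(x,v)$ is good, and put $\Gamma(v):=e^TV(T,Z_t^{-1}(x,v))$. By \eqref{bilip}, $\Gamma$ is injective on $G_x$ and its inverse has Lipschitz constant at most $e^{-t}/(1-2\delta)$. An $L$-Lipschitz map on a subset of $\R^3$ multiplies outer Lebesgue measure by at most $L^3$. So the measure $\dd\pi:=e^{3t}\one_{G_x}\dd v$ satisfies
\[
\int\psi(\Gamma)\dd\pi\le(1-2\delta)^{-3}\int\psi\qquad\text{for all Borel }\psi\ge0.
\]
With $\tilde h:=h\circ Z_t^{-1}(x,\cdot)$ we have $\rho[h](t,x)=\int\tilde h\dd\pi$, which proves \eqref{g3}.

Now let $h\le f_0$, and set $I(x):=\int\tilde h^3\dd\pi$ and $J(x):=\int\tilde h|\Gamma|^2\dd\pi$. Then
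\[
\int I\dd x=\|h\|_3^3,\qquad\int J\dd x=e^{2T}\int h|V(T)|^2\dd z\le2e^{2T}\EE(T).
\]
For every $L>0$ we have $\pi(|\Gamma|\le L)\lesssim L^3$. Splitting the integral at $|\Gamma|=L$ gives
\[
\rho[h](t,x)\lesssim\min\big(L^2I^{1/3},\,L^3\|h\|_\infty\big)+L^{-2}J.
\]
Optimizing in $L$, we find $\rho[h]^{3/2}\lesssim I^{1/4}J^{3/4}$ and $\rho[h]^{5/3}\lesssim\|h\|_\infty^{2/3}J$. Integration in $x$, with H\"older's inequality for the first bound, yields \eqref{g1} and \eqref{g2}.
\end{proof}

\subsection{Bad trajectories}

\begin{lem}\label{bad}
For $s\ge0$ and $\eta>0$, the set $B:=\{z:\int_s^{s+1}g(\tau,X(\tau,z))\dd\tau>\eta\}$ satisfies
\[
\mu(B)\lesssim\eta^{-4/5}\,\|f_0\|_\infty^{2/5}\,e^{6s/5}\,\EE(s).
\]
\end{lem}

\begin{proof}
Let $V^*:=\max_{[s,s+1]}|V|\le|V(s)|+\int_s^{s+1}|\dot V|$. By \eqref{lag} and \eqref{mod}, $\int(V^*)^2\dd\mu\le6\EE(s)$. Hence $\mu(V^*>L)\le6L^{-2}\EE(s)$. On the other hand, the Cauchy-Schwarz inequality in time gives
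\[
\eta^2\mu\big(B\cap\{V^*\le L\}\big)\le\int_s^{s+1}\!\!\int_{\T^3}\int_{|v|\le L}f\,g^2\dd v\dd x\dd\tau\lesssim e^{3s}\|f_0\|_\infty L^3\,\EE(s).
\]
Add the two bounds and choose $L^5=\eta^2e^{-3s}/\|f_0\|_\infty$.
\end{proof}

\begin{propo}\label{key}
Let $0\le T\le t$. There is a measurable set $G$, all of whose points are good on $[T,t]$, such that for $3/2\le p\le5/3$,
\begin{equation}\label{keyest}
\|\rho[\one_{G^c}f_0](t)\|_p\lesssim\|f_0\|_\infty^{2/5}\sum_{n\ge0,\ T+n<t}(n+1)\,e^{6(T+n)/5}\,\EE(T+n)^{1/p}.
\end{equation}
\end{propo}

\begin{proof}
All indices $n,m$ below are such that $s_n:=T+n<t$. Let $B_n$ be the set of Lemma \ref{bad} for $s=s_n$ and $\eta=\eta_n:=\delta/(2(n+1)^2)$. Define
\[
G:=\Big(\bigcup_nB_n\Big)^c,\qquad A_n:=B_n\setminus\bigcup_{m>n}B_m.
\]
The sets $A_n$ form a finite partition of $G^c$. Since $\sum\eta_n\le\delta$, the points of $G$ are good on $[T,t]$, and those of $A_n$ are good on $[\min(s_n+1,t),t]$.

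Put $\rho_n:=\rho[\one_{A_n}f_0](t)$ and $H_n:=\|f_0\|_\infty^{2/5}e^{6s_n/5}$. Lemma \ref{bad}, estimate \eqref{g2} and the monotonicity of $\EE$ give
\[
\|\rho_n\|_1\lesssim(n+1)^{8/5}H_n\,\EE(s_n),\qquad\|\rho_n\|_{5/3}\lesssim H_n\,\EE(s_n)^{3/5}.
\]
Write $1/p=\theta+\frac35(1-\theta)$ with $0\le\theta\le1/6$. By interpolation, $\|\rho_n\|_p\lesssim(n+1)^{8\theta/5}H_n\EE(s_n)^{1/p}$. It remains to sum over $n$.
\end{proof}

\section{Exponential decay in the energy class}\label{sec:decay}

Estimate \eqref{keyest} involves $\EE$ only at earlier times, and $\EE$ is monotone. This lets us run the bootstrap as an induction. Given $\lambda\in(0,1)$ and an integer $k\ge0$, consider the property
\begin{equation}\label{Hk}
\EE(s)\le\EE_0e^{-2\lambda s}\qquad\text{for }0\le s\le k.
\end{equation}
It holds for $k=0$, and it implies
\begin{equation}\label{Hk'}
\EE(s)\le e^2\EE_0e^{-2\lambda s}\qquad\text{for }0\le s\le k+1.
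\end{equation}
By \eqref{gron}, we can pass from $k$ to $k+1$ if \eqref{Hk'} implies $\Lambda(\rho_f(t))\ge\lambda$ for $t\le k+1$.

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{Hk'} for some $\lambda\in[19/20,1)$, so that $\frac65-\frac43\lambda\le-\frac1{15}$. Let $T\ge0$ and $t\le k+1$. Apply Proposition \ref{key} on $[\min(T,t),t]$ with $p=3/2$, and apply \eqref{g1} to $\one_Gf_0$. The sum in \eqref{keyest} is empty when $t\le T$. In all cases we obtain, with a universal $C_1$,
\begin{equation}\label{boot}
\|\rho_f(t)\|_{3/2}\le C_1\big(\kappa\,e^{(1-\lambda)T}+K^{2/3}e^{-T/15}\big).
\end{equation}
Now choose
\[
C:=\max(3,6S)\,C_1,\qquad\lambda:=1-C\kappa,\qquad T:=15\log\big(1+K^{2/3}/\kappa\big).
\]
By \eqref{cond}, $\kappa\le c/\log2$. If $c$ is small, then $\kappa\le1$, $\lambda\ge19/20$, and
\[
(1-\lambda)T\le15\,C\kappa\big(\log(2+K)+\log(1/\kappa)\big)\le\log2.
\]
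Also $K^{2/3}e^{-T/15}\le\kappa$. Thus \eqref{boot} gives $\|\rho_f(t)\|_{3/2}\le3C_1\kappa\le C\kappa$, and \eqref{lower} gives $\Lambda(\rho_f(t))\ge1-6SC_1\kappa\ge\lambda$. This closes the induction. Estimate \eqref{conv} follows from Lemma \ref{limit}, since $\sqrt2\,(2+1/\lambda)\le5$.
\end{proof}

\begin{rem}\label{visc}
With a viscosity $\nu\ge1$, the first term of $D$ is $\nu\|\nabla u\|_2^2$. Section \ref{sec:change} is unchanged, and $S$ becomes $S/\nu$ in \eqref{lower}. The proof above then works with $\lambda=1-C\kappa/\nu$ and the same $T$, provided $(\kappa/\nu)\log(2+K)\le c$. Indeed $T\le15\log(1+K^{2/3}\nu/\kappa)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{near}(i)]
Assume \eqref{Hk'} with $\lambda=19/21>9/10$, and let $t\le k+1$. Take $G$ from Proposition \ref{key} with $T=0$, and write $\rho_f(t)=\rho^\flat+\rho^\sharp$ with
\[
\rho^\flat:=\rho[\one_Gf^\flat](t),\qquad\rho^\sharp:=\rho[\one_Gf^\sharp](t)+\rho[\one_{G^c}f_0](t).
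\]
Estimate \eqref{g3} with $\psi(v)=\|f^\flat(\cdot,v)\|_\infty$ gives $\|\rho^\flat\|_\infty\le4(1-2\delta)^{-3}<4.03$. Estimates \eqref{g1} and \eqref{keyest} give
\[
\|\rho^\sharp\|_{3/2}\lesssim(\|f^\sharp\|_3\EE_0)^{1/2}+K^{2/3}\sum_{n\ge0}(n+1)e^{(6/5-4\lambda/3)n}\lesssim c^{1/2}+c^{2/3}.
\]
Here $\lambda/(1-\lambda)=9.5$ and $\lambda+9.5\times4.03<39.2<4\pi^2$. So \eqref{suff} holds when $c$ is small, and the induction closes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integ}(i)]
Use Proposition \ref{key} with $T=0$. By \eqref{g2}, $\rho[\one_Gf_0](t)$ is bounded in $L^{5/3}$ uniformly in $t$. The series in \eqref{keyest} converges when $2\lambda/p>6/5$.
\end{proof}

\section{The asymptotic state and the optimal rate}\label{sec:rate}

We prove Theorem \ref{rate}.

\subsection{The upper bound}

Constants in this subsection depend on the solution. By \eqref{lower} and \eqref{gron}, $\EE(t)\lesssim e^{-2\lambda t}$ for some $\lambda>0$. Lemma \ref{limit} provides $\rho^\infty\in L^p$ with $W_1(\rho_f(t),\rho^\infty)\lesssim e^{-\lambda t}$. For the rest of the argument we may assume $p\le3$, so that the conjugate exponent $p'$ lies in $[3/2,3)$.

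Let $\|\phi\|_{H^1}=1$ and $\zeta:=|\phi|^2$. Then $\|\zeta\|_3+\|\nabla\zeta\|_{3/2}\lesssim1$. The mollification $\zeta_\eps$ at scale $\eps\le1$ satisfies $\|\nabla\zeta_\eps\|_\infty\lesssim\eps^{-2}$ and $\|\zeta-\zeta_\eps\|_{3/2}\lesssim\eps$. By interpolation, $\|\zeta-\zeta_\eps\|_{p'}\lesssim\eps^\theta$ for some $\theta>0$. Hence $|\int(\rho_f(t)-\rho^\infty)\zeta|\lesssim\eps^\theta+\eps^{-2}e^{-\lambda t}$. Taking $\eps=e^{-\lambda t/3}$, we find $\lambda'>0$ such that
\begin{equation}\label{mult}
\Big|\int(\rho_f(t)-\rho^\infty)|\phi|^2\Big|\lesssim e^{-\lambda't}\|\phi\|_{H^1}^2\qquad(\phi\in H^1).
\end{equation}

Set $\Lambda_\infty:=\Lambda(\rho^\infty)\in(0,1)$. Given a divergence-free $\phi$, let $a$ be the minimizer in \eqref{Lambda} for $(\rho^\infty,\Lambda_\infty)$. That inequality implies $\|\phi-a\|_{H^1}\lesssim\|\nabla\phi\|_2$. So \eqref{mult}, applied to $\phi-a$, yields
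\[
\Lambda_\infty\int\Big(1+\frac{\rho_f(t)}{1-\Lambda_\infty}\Big)|\phi-a|^2\le(1+Ce^{-\lambda't})\|\nabla\phi\|_2^2.
\]
It follows that $\Lambda(\rho_f(t))\ge\Lambda_\infty/(1+Ce^{-\lambda't})\ge\Lambda_\infty-Ce^{-\lambda't}$. Now \eqref{gron} gives $\EE(t)\lesssim e^{-2\Lambda_\infty t}$, and Lemma \ref{limit} gives the bound on $W_1$.

\subsection{Shear flows attain the rate}

For the constant density $M$, the number $\Lambda=\Lambda(M)$ is the root in $(0,1)$ of
\begin{equation}\label{root}
\Lambda+\frac{M\Lambda}{1-\Lambda}=4\pi^2.
\end{equation}
Take
\[
f_0=M(2\pi)^{-3/2}e^{-|v-\sin(2\pi x_2)e_1|^2/2},\qquad u=a(t)\sin(2\pi x_2)e_1,\qquad a(0)=1-\Lambda.
\]
Then $U=0$, and the solution $f$ of \eqref{vlasov} does not depend on $x_1,x_3$. The trajectories satisfy $V_i(t)=e^{-t}v_i$ for $i=2,3$, and
\[
X_2(s)=X_2(t)-(e^{-s}-e^{-t})v_2,\qquad V_1(t)=e^{-t}v_1+\int_0^te^{s-t}a(s)\sin(2\pi X_2(s))\dd s.
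\]
Under the probability $\mu/M$, the variable $X_2(t)$ is uniform and independent of the standard Gaussian $(v_2,v_3)$. Therefore $\rho_f=M$ and $j_f=M\,b[a](t)\sin(2\pi x_2)e_1$, where
\[
b[a](t):=e^{-t}k(t,0)+\int_0^te^{s-t}k(t,s)a(s)\dd s,\qquad k(t,s):=e^{-2\pi^2(e^{-s}-e^{-t})^2}.
\]
The convection term vanishes, so \eqref{ns} reduces to
\[
a'=-(4\pi^2+M)a+M\,b[a].
\]
This linear Volterra equation has a global smooth solution. Its kernel is positive, so the comparison principle holds.

Put $m(t):=e^{-2\pi^2(1-e^{-t})}$ and $\underline a(t):=(1-\Lambda)e^{-\Lambda t}m(t)$. Since $k(t,s)\ge m(t)/m(s)$ for $s\le t$, we have $b[\underline a]\ge\underline a/(1-\Lambda)$. By \eqref{root},
\[
-(4\pi^2+M)\underline a+M\,b[\underline a]\ge-\Lambda\underline a\ge\underline a'.
\]
Hence $a\ge\underline a\ge e^{-2\pi^2}(1-\Lambda)e^{-\Lambda t}$, and the lower bound follows from $\EE\ge a^2/4$. As $M\to0$, the quantities $1-\Lambda$, $\EE_0$, $\|f_0\|_3$ and $\|f_0\|_\infty$ are all comparable to $M$. Thus so is $\kappa$, and \eqref{cond} holds. \qed

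\section{Regularity estimates and $L^\infty$ bounds on the density}\label{sec:reg}

In this section $(u,f)$ is a weak solution, and $\mathbb P$ is the Leray projector. We shall use $\|u\|_{H^1}^2\le2\EE+D$ and $\int_n^{n+1}D\le\EE(n)$ repeatedly. The Cauchy-Schwarz inequality in $v$ and H\"older's inequality in $x$ also give, for $3/2<r\le2$,
\begin{equation}\label{Fr}
\|F\|_r^2\le\|\rho_f\|_{r/(2-r)}\,D\le\|\rho_f\|_{3/2}^{3/r-3/2}\,\|\rho_f\|_\infty^{5/2-3/r}\,D.
\end{equation}

\subsection{Two estimates for the fluid}

The first is a weighted version, with a force, of the $L^1_tL^\infty_x$ bound for Leray solutions \cite{FGT}.

\begin{lem}\label{wiener}
For $3/2<r\le2$ and $t\ge0$,
\[
\int_0^te^s\|u\|_\infty\dd s\lesssim_r\EE_0^{1/2}+\int_0^te^s\big(\EE^{1/2}+\|u\|_{H^1}^2+\|F\|_r\big)\dd s.
\]
\end{lem}

\begin{proof}
The mean of $u$ is at most $(2\EE)^{1/2}$. For $k\in\Z^3\setminus\{0\}$, Duhamel's formula for the Fourier coefficient $\hat u_k$ gives
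\[
\int_0^te^s|\hat u_k|\dd s\le\frac{1}{4\pi^2|k|^2-1}\Big(|\hat u_k(0)|+\int_0^te^s\Big(|\hat F_k|+2\pi|k|\sum_{l+m=k}|\hat u_l||\hat u_m|\Big)\dd s\Big).
\]
We sum over $k$. The first term is $\lesssim\|u_0\|_2$. Since $(|k|^{-2})\in\ell^r$, the Hausdorff-Young inequality gives $\sum|k|^{-2}|\hat F_k|\lesssim_r\|F\|_r$. Finally, write $[l]:=1+|l|$. We have $\sum_m[m]^{-5/2}[l+m]^{-1}\lesssim[l]^{-1/2}$. By Schur's test with weight $[l]^{-3/2}$, the kernel $([l][m][l+m])^{-1}$ is bounded on $\ell^2$. This means that $\sum_{l,m}[l+m]^{-1}|\hat u_l||\hat u_m|\lesssim\|u\|_{H^1}^2$.
\end{proof}

For $0\le T\le t\le\infty$, define
\[
Q_p(T,t):=\sum_{n\ge0}\Big(\int_{T+n}^{T+n+1}\one_{s\le t}\big(\|u\|_{H^1}^2+\|F\|_2^2\big)\dd s\Big)^{1/2}+\int_T^t\|F\|_p\dd s.
\]

\begin{lem}\label{lip}
For $3<p\le6$ there is $\eps_p>0$ such that $t\ge T+1$ and $Q_p(T,t)\le\eps_p$ imply $\int_{T+1}^t\|\nabla u\|_\infty\le\delta$.
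\end{lem}

\begin{proof}
The kinetic energy of the particles has derivative $\int V\cdot\dot V\dd\mu=\int fv\cdot(u-v)$. Subtracting this from \eqref{energy}, we see that $u$ satisfies the Leray energy inequality with force $F$ from almost every initial time.

For $n\ge0$ with $T+n+1<t$, let $t_n:=\min(T+n+2,t)$ and $\eta_n^2:=\int_{T+n}^{t_n}(\|u\|_{H^1}^2+\|F\|_2^2)$. Choose such an initial time $s_n\in(T+n,T+n+1)$ with $\|u(s_n)\|_{H^1}^2\le2\eta_n^2$. If $\eps_p$ is small, Appendix \ref{app:strong} gives $\int_{s_n}^{t_n}\|u\|_{H^2}^2\lesssim\eta_n^2$.

For $0<\tau\le2$, the operator $\nabla e^{\tau\Delta}\mathbb P$ maps $L^p$ to $L^\infty$ with norm $\lesssim_p\tau^{-1/2-3/(2p)}$, which is integrable. Moreover $\|u(s_n)\|_p\lesssim\eta_n$ and $\|(u\cdot\nabla)u\|_p\lesssim\|u\|_{H^2}^2$. Duhamel's formula then yields
\[
\int_{T+n+1}^{t_n}\|\nabla u\|_\infty\lesssim_p\eta_n+\eta_n^2+\int_{T+n}^{t_n}\|F\|_p.
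\]
The sum over $n$ is $\lesssim_pQ_p(T,t)$.
\end{proof}

\subsection{Pointwise bounds on moments}

\begin{lem}\label{point}
Assume \eqref{decay}, and \eqref{profile} for some $A,\sigma>0$. Then
\[
\beta(t):=1+\frac1\sigma\int_0^te^s\|u(s)\|_\infty\dd s
\]
is finite for all $t$. If $0\le T\le t$ and $\int_T^t\|\nabla u\|_\infty\le\delta$, in particular if $T=t$, then
\begin{equation}\label{pt}
\|\rho_f(t)\|_\infty\lesssim_qA\beta(T)^3,\qquad\|F(t)\|_\infty\lesssim_qA\beta(T)^3\big(\sigma e^{-t}\beta(t)+\|u(t)\|_\infty\big).
\end{equation}
\end{lem}

\begin{proof}
To show that $\beta$ is finite we follow the proof of \cite[Proposition 5.1]{HMM}, on a bounded time interval. Since $u\in L^1_tL^6_x$, Appendix \ref{app:mom} with $k=3$ gives $\rho_f\in L^\infty_tL^2_x$ and $j_f\in L^\infty_tL^{3/2}_x$. So $F$ and $(u\cdot\nabla)u$ belong to $L^1_tL^{3/2}_x$. For $2\le p<\infty$, the norm of $e^{\tau\Delta}\mathbb P$ from $L^{3/2}$ to $L^p$ is $O(\tau^{-1+3/(2p)})$, and $\|e^{\tau\Delta}u_0\|_p=O(\tau^{-3/4})$. By Duhamel's formula, $u\in L^1_tL^p_x$. Appendix \ref{app:mom} with $k=\alpha>3$ now gives $F\in L^1_tL^r_x$ for some $r>3/2$, and Lemma \ref{wiener} shows that $\beta$ is finite.

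The proof of \eqref{g3} uses only the first inequality in \eqref{haj}, which holds with $g=\|\nabla u\|_\infty$. With this choice every $z$ is good on $[T,t]$. Set $w:=e^TV(T,z)$. From $\frac{\mathrm d}{\mathrm ds}(e^sV)=e^su(s,X)$ we get $|w-v|\le\sigma\beta(T)$ and $e^t|V(t)|\le|w|+\sigma\beta(t)$. Therefore
\[
f_0(z)\le\psi(w):=A\sigma^{-3}\big(1+(|w|/\sigma-\beta(T))_+\big)^{-q}.
\]
As $q>4$, we have $\int\psi\lesssim_qA\beta(T)^3$ and $\int|w|\psi\lesssim_qA\sigma\beta(T)^4$. Apply \eqref{g3} to $h=f_0$, and then to $h=e^t|V(t)|f_0$ with the majorant $(|w|+\sigma\beta(t))\psi(w)$. This bounds $\rho_f$ and $e^t|j_f|$, and proves \eqref{pt}.
\end{proof}

Combining \eqref{Fr} with \eqref{pt} for $T=t$, we obtain
\begin{equation}\label{sub}
\|F(t)\|_r\lesssim\beta(t)^\omega D(t)^{1/2},\qquad\omega:=\frac{15}4-\frac9{2r},
\end{equation}
with a constant depending on $A,q,r$ and on a bound for $\|\rho_f(t)\|_{3/2}$. The exponent $\omega$ tends to $3/4$ as $r\to3/2$. Lemma \ref{wiener} thus becomes a sublinear inequality for $\beta$.

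\subsection{Proof of Theorem \ref{integ}(ii)}

Constants depend here on the solution. By \eqref{decay}, the bound \eqref{profile} holds with $\sigma=1$ and some $A$. By part (i), $\rho_f$ is bounded in $L^{3/2}$. Since $\lambda>9/10$, we can fix $r\in(3/2,2]$ so close to $3/2$ that $\omega<1$ and
\[
b:=\frac{1-\lambda}{1-\omega}<\frac25.
\]
Lemma \ref{wiener} and \eqref{sub} give $\beta(t)\lesssim\beta(t)^\omega e^{(1-\lambda)t}$, hence $\beta(t)\lesssim e^{bt}$. From \eqref{Fr}, \eqref{pt} with $T=t$, and \eqref{sub}, we deduce
\[
\int_n^{n+1}\|F\|_2^2\lesssim e^{(3b-2\lambda)n},\qquad\int_n^{n+1}\|F\|_\infty\lesssim e^{(4b-1)n},\qquad\int_n^{n+1}\|F\|_r\lesssim e^{(\omega b-\lambda)n}=e^{(b-1)n}.
\]
Since $\|F\|_{2r}^2\le\|F\|_r\|F\|_\infty$, the last two bounds imply $\int_n^{n+1}\|F\|_{2r}\lesssim e^{(5b/2-1)n}$. Both $3b-2\lambda$ and $5b/2-1$ are negative, so $Q_{2r}(T,\infty)\to0$ as $T\to\infty$. By Lemma \ref{lip}, $\int_{T+1}^\infty\|\nabla u\|_\infty\le\delta$ for some $T$. Then \eqref{pt} gives $\|\rho_f(t)\|_\infty\lesssim\beta(T+1)^3$ for all $t$. \qed

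\subsection{Proof of Theorem \ref{near}(ii)}

Constants now depend only on $A$ and $q$, and we take $\sigma\le1$. By \eqref{profile}, $\|f_0\|_3\lesssim\sigma^{-2}$. Estimate \eqref{g1} with $T=t$ gives $\|\rho_f(t)\|_{3/2}\lesssim1$ for $t\le1$. Lemma \ref{wiener} and \eqref{sub} with $r=8/5$ then give $\sigma\beta(1)\lesssim\sigma+\sigma\beta(1)^{15/16}$. Thus $\beta(1)\lesssim1$. Define
\[
t^\star:=\sup\Big\{t\ge1:\int_1^t\|\nabla u\|_\infty\le\delta\Big\}\in[1,\infty].
\]

For finite $t\le t^\star$, estimate \eqref{pt} with $T=\min(t,1)$ gives $\|\rho_f(t)\|_\infty\lesssim1$. By \eqref{lower} and \eqref{gron}, $\EE(t)\le\EE_0e^{-2\lambda t}\lesssim\sigma^2e^{-2\lambda t}$ for some $\lambda=\lambda(A,q)\in(0,1/2)$. On the same range, \eqref{Fr} gives $\|F\|_2^2\lesssim D$, and Lemma \ref{wiener} with $r=2$ gives $\beta(t)\lesssim e^{(1-\lambda)t}$. This last bound implies $\int_0^{t^\star}\|u\|_\infty\lesssim\sigma$, and then $\int_0^{t^\star}\|F\|_\infty\lesssim\sigma$ by \eqref{pt}. Altogether,
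\[
Q_4(0,t^\star)\lesssim\sigma.
\]
Choose $\sigma_0$ so that $Q_4(0,t^\star)\le\eps_4/2$.

By \eqref{Fr} and \eqref{pt} with $T=t$, the force $F$ belongs to $L^2_\loc(\R_+;L^2)\cap L^1_\loc(\R_+;L^\infty)$. So $Q_4(0,\cdot)$ is continuous. If $t^\star$ were finite, we would have $Q_4(0,t)\le\eps_4$ for some $t>t^\star$, and Lemma \ref{lip} would contradict the definition of $t^\star$. Hence $t^\star=\infty$, and the bounds above hold for all times. \qed

\section{A cloud that does not relax}\label{sec:counter}

We prove Theorem \ref{counter}. A ball of radius $r$ moving through the fluid at bounded speed dissipates energy at a rate $O(r)$. If it shrinks exponentially fast, a finite amount of energy keeps it moving forever. We make a cloud shrink with a rapidly oscillating strain, on the principle of the Paul trap \cite{Pa}.

\begin{lem}\label{trap}
There are a smooth periodic trace-free matrix $\mathsf B(t)$ and constants $C_0\ge1$, $\gamma\in(0,1)$ such that all solutions of $\ddot\xi+\dot\xi=\mathsf B(t)\xi$ in $\R^3$ satisfy
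\[
|\xi(t)|+|\dot\xi(t)|\le C_0e^{-\gamma t}\big(|\xi(0)|+|\dot\xi(0)|\big).
\]
\end{lem}

\begin{proof}
Take $\mathsf B(t)=\Omega\cos(\Omega t)\operatorname{diag}(1,1,-2)$. Each coordinate solves $\ddot\xi+\dot\xi=k\Omega\cos(\Omega t)\xi$ with $k\in\{1,-2\}$. In terms of $\zeta:=\dot\xi-k\xi\sin\Omega t$, this reads
\[
\dot\xi=\zeta+k\xi\sin\Omega t,\qquad\dot\zeta=-(1+k\sin\Omega t)(\zeta+k\xi\sin\Omega t).
\]
The coefficients are bounded uniformly in $\Omega$. The monodromy matrix over the period $\tau=2\pi/\Omega$ is therefore
\[
\mathrm{Id}+\tau\begin{pmatrix}0&1\\-k^2/2&-1\end{pmatrix}+O(\tau^2).
\]
The displayed matrix has negative trace and positive determinant, so its eigenvalues have negative real parts. For large $\Omega$ the monodromy matrix has spectral radius less than $1$.
\end{proof}

\paragraph{Construction.} Let $\eps\in(0,1/4)$ be a small universal constant, to be fixed below. Set
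\[
w(t):=M(1+e^{-\gamma t}),\qquad r(t):=\eps Me^{-\gamma t},\qquad Y(t):=e_1\int_0^tw,\qquad b(t):=\big((1+M)w+\dot w\big)e_1.
\]
Fix $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. With $y:=x-Y(t)$, define
\[
u:=-Mwe_1+\tilde u,\qquad\tilde u:=\curl_y\Big[\chi(y/r)\Big(\tfrac12\,b\times y-\tfrac13\,y\times\mathsf By\Big)\Big].
\]
The field $\tilde u$ is divergence-free, has zero mean and is supported in $|y|\le2r$. Because $\mathsf B$ is trace-free,
\[
u=(w+\dot w)e_1+\mathsf By\qquad\text{for }|y|\le r.
\]
Let $h$ be a smooth even probability density on $\R^6$ supported in $\{|\xi|+|\zeta|<1/C_0\}$. Let $f$ solve \eqref{vlasov} with
\[
f_0(x,v):=M\,r(0)^{-6}\,h\Big(\frac{x}{r(0)},\frac{v-w(0)e_1}{r(0)}\Big).
\]
By Lemma \ref{trap}, the trajectories that carry $f$ are $X=Y+\xi$, where $\ddot\xi+\dot\xi=\mathsf B\xi$ and $|\xi|+|\dot\xi|\le r$. Since $h$ is even, $\int\xi\dd\mu=\int\dot\xi\dd\mu=0$. Hence $\langle j_f\rangle=Mwe_1=-\langle u\rangle$, and the total momentum is zero at all times.

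\paragraph{The energy inequality.} The Vlasov equation gives
\[
\dot E+D=\frac12\frac{\mathrm d}{\mathrm dt}\|u\|_2^2+\|\nabla u\|_2^2+\int(u(t,X)-V)\cdot u(t,X)\dd\mu.
\]
We can write $\tilde u=\sum_ic_i(t)\Phi_i(y/r)$, a finite sum in which the $\Phi_i$ are fixed smooth compactly supported fields and the $c_i$ are the entries of $b$ and $r\mathsf B$. Thus $|c_i|+|\dot c_i|\lesssim M$, and
\[
\|\nabla u\|_2^2\lesssim M^2r,\qquad\Big|\frac{\mathrm d}{\mathrm dt}\|\tilde u\|_2^2\Big|\lesssim M^2r^3.
\]
Also $\|u\|_2^2=M^2w^2+\|\tilde u\|_2^2$, and $w$ is decreasing. The last term of $\dot E+D$ equals
\[
\int(\dot we_1+\mathsf B\xi-\dot\xi)\cdot\big((w+\dot w)e_1+\mathsf B\xi\big)\dd\mu=M\dot w(w+\dot w)+O(Mr^2).
\]
Here $\dot w=-\gamma Me^{-\gamma t}$ and $w+\dot w\ge M$. Therefore
\[
\dot E+D\le(-\gamma+C\eps)M^3e^{-\gamma t},
\]
which is negative once $\eps$ is fixed small enough. So $(u,f)$ is an energy solution.

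\paragraph{Conclusion.} We have $\EE(t)\ge Mw^2/2\ge M^3/2$ and $\EE_0\lesssim M^3$. Moreover $\|f_0\|_3\lesssim M^{-3}$ and $\|f_0\|_\infty\lesssim M^{-5}$, so $\kappa+K\lesssim1$. Finally, set
\[
R:=\partial_tu+(u\cdot\nabla)u-\Delta u-F.
\]
Conservation of momentum gives $\langle R\rangle=0$, and $\int R\cdot u=\dot E+D\le0$. The expression of $\tilde u$ shows that $\partial_t\tilde u$, $(u\cdot\nabla)u$ and $\Delta u$ are $O(r)$ in $L^1$. The remaining terms are $O(|\dot w|+r)$ in $L^1$. Hence $\|R(t)\|_1\lesssim e^{-\gamma t}$. \qed

\section{Appendix}

\subsection{The DiPerna-Lions flow}\label{app:flow}

Let $\mathbf b$ be a vector field in $L^1_tW^{1,1}_\loc$ with bounded divergence, such that $\mathbf b/(1+|z|)\in L^1_tL^1_z+L^1_tL^\infty_z$. By \cite{DPL}, it has a unique almost everywhere flow. The trajectories are absolutely continuous, the flow is invertible up to null sets, its Jacobian is given by Liouville's formula, and it represents the renormalized solutions of the transport equation.

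This applies to $\mathbf b=(v,u-v)$ on bounded time intervals. Its divergence is $-3$. For the growth condition, $|u|/(1+|v|)\le1$ where $|v|\ge|u|$, while
\[
\int_{\T^3}\int_{|v|<|u|}\frac{|u|}{1+|v|}\dd v\dd x\lesssim\|u\|_3^3\lesssim\|u\|_2^{3/2}\|u\|_{H^1}^{3/2}\in L^1_\loc(\R_+).
\]

\subsection{Maximal functions}\label{app:max}

The Hardy-Littlewood maximal operator $\mathcal M$ is bounded on $L^2(\T^3)$. For $\phi\in H^1(\T^3)$ and $x,y$ outside a null set,
\[
|\phi(x)-\phi(y)|\le C\big(\mathcal M|\nabla\phi|(x)+\mathcal M|\nabla\phi|(y)\big)\dist(x,y);
\]
see \cite[Appendix A]{CDL}. To get \eqref{haj}, take $g=C\mathcal M|\nabla u|$, and set $g=+\infty$ on the exceptional set.

\subsection{Propagation of moments}\label{app:mom}

Let $k\ge1$. If $\int|v|^kf_0<\infty$ and $u\in L^1_\loc(\R_+;L^{k+3}\cap W^{1,1})$, then $\int|v|^kf(t)$ is locally bounded in time \cite[Lemma 4.2]{HMM}. Since $\|f(t)\|_\infty=e^{3t}\|f_0\|_\infty$, interpolation in velocity then bounds $\rho_f$ in $L^{(k+3)/3}$ and $j_f$ in $L^{(k+3)/4}$, locally in time.

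\subsection{Small strong solutions of the Navier-Stokes equations}\label{app:strong}

There is $\eta_0>0$ with the following property. Let $u$ be a weak solution of the Navier-Stokes equations with force $F$ on $[s,t]$, where $t-s\le2$. Assume that it satisfies the energy inequality from time $s$, and that
\[
\eta^2:=\|u(s)\|_{H^1}^2+\int_s^t\|F\|_2^2\le\eta_0^2.
\]
Then $\int_s^t\|u\|_{H^2}^2\lesssim\eta^2$. Indeed, the local strong solution $\bar u$ issued from $u(s)$ satisfies
\[
\frac{\mathrm d}{\mathrm dt}\|\bar u\|_{H^1}^2+\|\Delta\bar u\|_2^2\lesssim\|\bar u\|_{H^1}^2+\|\bar u\|_{H^1}^6+\|F\|_2^2.
\]
It therefore exists on $[s,t]$ and obeys the stated bound. It coincides with $u$ by weak-strong uniqueness \cite[Chapter III]{Te}.

\end{document}
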